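\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\nrd}{\mathrm{nrd}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{A short count of totally geodesic surfaces in Bianchi orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\equiv 3\pmod 4$ be positive and square-free. We give a short proof of Jung's asymptotic formula for totally geodesic surfaces of area less than $X$ in $\mathrm{PSL}_2(O_d)\backslash\HH^3$, with no hypothesis on the class group. That formula counts the entries of a list in which surfaces are repeated, and its constant is too large for the number of distinct surfaces. The same argument gives the correct constant.
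\end{abstract}
\maketitle

\section{Introduction}

By the prime geodesic theorem, a hyperbolic $n$-manifold of finite volume has asymptotically $e^{(n-1)X}/((n-1)X)$ primitive closed geodesics of length less than $X$. One dimension up, one may count totally geodesic surfaces by area. Jung \cite{Jung} did this for a family of Bianchi orbifolds. Here we shorten the proof of his theorem, remove its hypothesis on the class group, and correct its statement.

Fix a positive square-free $d\equiv3\pmod 4$. Let $O_d$ be the ring of integers of $\Q(\sqrt{-d})$, let $\chi$ be the quadratic character of this field, and let $\Gamma_d=\mathrm{PSL}_2(O_d)$. For a plane $P\subset\HH^3$, let $F_P\subset\Gamma_d$ be the subgroup preserving $P$ and each of its sides. A \emph{totally geodesic surface} in $\Gamma_d\backslash\HH^3$ is a $\Gamma_d$-orbit of planes $P$ for which $F_P\backslash P$ has finite area. We call this the area of the surface; it is the area computed in \cite{Jung}. Let $\xi(X)$ be the number of surfaces of area less than $X$.

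Jung enumerates the surfaces by the circles $\sigma_r^{-1}\mathcal C_{m,c}$, where
\[
\mathcal C_{m,c}:\ d|z|^2+2\,\mathrm{Re}(m\sqrt{-d}\,\bar z)+dc=0,
\qquad
\sigma_r=\begin{pmatrix}\sqrt{-d}&r\\ vr&-u\sqrt{-d}\end{pmatrix}.
\]
Here $m,c,r$ are integers with $0\le m<d$, $m^2>cd$, $r\mid d$ and $0<r<\sqrt d$, and for each $r$ one fixes integers $u,v$ with $(d/r)u-rv=1$. Let $\xi_{\mathrm{list}}(X)$ be the number of triples $(m,c,r)$ whose surface has area less than $X$.

\begin{theorem}\label{main}
For every positive square-free $d\equiv 3\pmod 4$,
\begin{align}
\xi_{\mathrm{list}}(X)&=\frac{\tau(d)\pi}{4}\prod_p\left(1-\frac{\chi(p)^2+\chi(p)}{p^2}+\frac1{p^3}\right)X+o(X),\label{list}\\
\xi(X)&=\frac{(A+B)\pi}{4}\prod_{p\nmid d}\left(1-\frac{1+\chi(p)}{p^2}+\frac1{p^3}\right)X+o(X),\label{true}
\end{align}
where $\tau$ is the divisor function and
\[
A=\prod_{p\mid d}\left(1+\frac2{p^2}+\frac1{p^3}\right),\qquad
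B=\prod_{p\mid d}\left(\frac1p+\frac{1+2\leg{-1}{p}}{p^2}\right).
\]
Both error terms are $O_d(X/\log\log X)$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{Jung} asserts that $\xi(X)$ is given by the right side of \eqref{list} when the class group has no element of order $4$. \emph{As a statement about distinct surfaces, this is false.} The argument there proves \eqref{list} and identifies $\xi_{\mathrm{list}}$ with $\xi$, but the list has repetitions. For example, the element $z\mapsto -1/z-\sqrt{-d}$ of $\Gamma_d$ carries $\mathcal C_{1,-1}$ onto $\mathcal C_{d-1,d-3}$. Since $\sigma_1\in\SL_2(O_d)$, the triples $(1,-1,1)$ and $(d-1,d-3,1)$ give the same surface.

The repetitions affect the main term for every $d$. Indeed, the right side of \eqref{list} is that of \eqref{true} with $A+B$ replaced by $\tau(d)\prod_{p\mid d}(1+p^{-3})$. On the other hand $A+B<\tau(d)$, because the factors of $A$ and $B$ at each $p\mid d$ are positive and have sum less than $2$.
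\end{remark}

\begin{remark}\label{conv}
A change of convention does not repair the statement. If oriented surfaces are counted, then $A+B$ in \eqref{true} becomes $2A$. If area is measured with the full stabilizer of $P$ in place of $F_P$, it becomes $A+3B$. For $d=3$ the numbers $A+B$, $2A$, $A+3B$ are $\frac{40}{27}$, $\frac{68}{27}$, $\frac{52}{27}$, whereas \eqref{list} corresponds to $\frac{56}{27}$.
\end{remark}

\begin{remark}
Jung attributes the first mention of a linear asymptotic to Sarnak. He also treats $\Q(i)$, and Lee \cite{Lee} treats $\Q(\sqrt{-2})$. We make no claim about those fields.
\end{remark}

The proof describes a surface by a binary Hermitian form, scaled so that its \emph{values}, rather than its coefficients, are coprime integers. Such a form takes a unit value at each prime, and completing the square brings it to one of two normal forms. We read off both the classification and the area from these, and the area turns out to depend only on the discriminant. What remains is to count integers in arithmetic progressions. We use two textbook results: the volume formula for quaternion orders, and, for \eqref{true} only, the local--global principle for indefinite quadratic forms. In contrast with \cite{Jung}, we need neither Vulakh's classification \cite{Vul}, nor explicit bases of global orders, nor a separate computation at $2$, nor a Tauberian theorem.

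Computing areas through quaternion orders is the method of Maclachlan and Reid \cite{MR} and of \cite{Jung}. James and Maclachlan \cite{JM} found the number of conjugacy classes of maximal Fuchsian subgroups of each discriminant in every Bianchi group. So the class numbers in \S\ref{sec:class} are not new in substance, although we derive them from scratch. A discriminant-preserving correspondence between Hermitian forms and embeddings into quaternion orders is studied by Savin and Zhao \cite{SZ}. The invariant $m(H)$ below is used by Lowry-Duda and Zubrilina \cite[\S2]{LZ}, who build on \cite{JR}. Lemma \ref{count} is an analogue of the count of integers with $\varphi(n)\le X$ (see \cite{Bat}), and its proof borrows the classical device of separating the primes at about $\log n$ \cite[\S22.9]{HW}.

\section{Preliminaries}

Write $O=O_d$, $O_p=O\otimes\Z_p$, $\delta=\sqrt{-d}$, $|x|^2=x\bar x$ and $J=\mat01{-1}0$. The element $\delta$ generates the different, and conjugation is trivial on $O/\delta O=\Z/d\Z$. The norm maps $O_p^\times$ onto $\Z_p^\times$ if $p\nmid d$, and onto the squares in $\Z_p^\times$ if $p\mid d$. For a $2\times2$ matrix $g$, let $g^*$ be its conjugate transpose and $g^\iota$ its adjugate. Note that $Jg^\iota=g^TJ$. Implied constants may depend on $d$.

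A Hermitian matrix $H=\mat ab{\bar b}c$ has values $H[v]=v^*Hv$. Its values on $O^2$ are integers exactly when $a,c\in\Z$ and $\beta=\delta b\in O$. We write $H=[a,\beta,c]$, and define the \emph{discriminant} to be
\[
D=-d\det H=|\beta|^2-dac .
\]
A \emph{form} is a Hermitian matrix with $D>0$ whose values on $O^2$ are integers with greatest common divisor $1$. We call $H$ and $g^*Hg$ \emph{equivalent} if $g\in\SL_2(O)$, and \emph{equivalent at $p$} if $g\in \SL_2(O_p)$. If $\det H<0$, let $P_H$ be the plane bounded by the circle $\{H[v]=0\}\subset\mathbb P^1(\C)$. Every plane arises in this way, from a matrix that is unique up to a real factor.

\begin{lemma}\label{planes}
The group $F_{P_H}$ is the image of $G=\{g\in\SL_2(O):g^*Hg=H\}$. If $F_P\backslash P$ has finite area, then $P=P_H$ for a form $H$, which is unique up to sign.
\end{lemma}

\begin{proof}
If $g$ preserves $P_H$, then comparing determinants gives $g^*Hg=\pm H$. The sign is $+$ exactly when $g$ preserves each side. If the area is finite, then $G$ is non-elementary and so acts irreducibly on $\C^2$. If $G$ fixes a Hermitian matrix $H'$, then $H^{-1}H'$ commutes with $G$, so it is scalar. Thus $\R H$ is the solution space of the linear equations $g^*H'g=H'$, $g\in G$. These have rational coefficients in the coordinates $a$, $c$, $\mathrm{Re}(b)$, $\mathrm{Im}(b)/\sqrt d$. Hence $\R H$ contains a nonzero matrix over $\Q(\delta)$, and therefore exactly two forms.
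\end{proof}

For forms $H,H'$ of the same discriminant $D$, put
\[
\Lambda(H,H')=\{g\in M_2(O): g^*H=H'g^\iota\},\qquad R_H=\Lambda(H,H).
\]
When $\det g=1$, the defining equation says that $g^*Hg=H'$. The equation is $\Z$-linear in $g$, so its solution sets in $M_2(O_p)$ and $M_2(\C)$ are $\Lambda(H,H')\otimes\Z_p$ and $\Lambda(H,H')\otimes\R$.

\begin{lemma}\label{lattice}
The lattice $\Lambda(H,H')$ has rank $4$, and $\det$ is an integer-valued, nondegenerate, indefinite quadratic form on it. Moreover $R_H$ is an order in an indefinite quaternion algebra over $\Q$, with reduced norm $\det$, and $F_{P_H}\backslash P_H$ is isometric to $R_H^1\backslash\HH^2$, where $R_H^1$ is the group of elements of norm $1$.
\end{lemma}

\begin{proof}
Let $H_0=(\sqrt D/\delta)J$, whose circle is the real line. By Sylvester's law of inertia, $H=k^*H_0k$ and $H'=k'^*H_0k'$ for some $k,k'\in\SL_2(\C)$. For $g=k^{-1}xk'$ the defining equation becomes $x^*J=Jx^\iota$, that is, $\bar x=x$. Hence
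\[
\Lambda(H,H')\otimes\R=k^{-1}M_2(\R)k'.
\]
On this space $\det$ is real and has signature $(2,2)$, and on the lattice it takes values in $O\cap\R=\Z$. Taking $k'=k$ shows that $R_H=M_2(O)\cap k^{-1}M_2(\R)k$ is a ring with $R_H\otimes\R\cong M_2(\R)$. Finally $R_H^1=G$, and $k$ carries $P_H$ to the plane $P_{H_0}$, on which $\SL_2(\R)$ acts as it does on $\HH^2$.
\end{proof}

Let $R$ be a quaternion order and $R_p=R\otimes\Z_p$. Its reduced discriminant $N$ is the positive square root of the absolute Gram determinant of the pairing $\nrd(x+y)-\nrd(x)-\nrd(y)$. For $p\mid N$, the \emph{Eichler symbol} $e_p$ is $1$, $0$ or $-1$ according as $R_p$ modulo its Jacobson radical is $\F_p\times\F_p$, $\F_p$ or $\F_{p^2}$ \cite[\S24.3]{Voight}.

\section{The case $d\equiv 3\pmod 4$}

\subsection{Classification}\label{sec:class}

For a form $H=[a,\beta,c]$, let $m(H)\in\Z/d\Z$ be the residue of $\beta$ modulo $\delta$. Then $m(H)^2\equiv D\pmod d$. We have
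\[
\delta H\equiv\beta J\quad\text{and}\quad g^*Jg\equiv g^TJg=J\pmod\delta\qquad(\det g=1).
\]
So $m(H)$ is invariant under equivalence, and $\beta$ modulo $\delta O_p$ is invariant under equivalence at $p$. Let $U_p(H)$ be the set of units of $\Z_p$ that are values of $H$ on $O_p^2$. It is not empty, by the definition of a form.

\begin{lemma}\label{local}
Let $H$ be a form of discriminant $D$ and let $p$ be a prime.
\begin{enumerate}
\item[(i)] If $p\mid d$ and $p\nmid D$, then $H$ is equivalent at $p$ to $(\mu/\delta)J$, where $\mu\in\Z_p$ is the square root of $D$ with $\mu\equiv m(H)\pmod p$.
\item[(ii)] Otherwise, for every $a\in U_p(H)$, the form $H$ is equivalent at $p$ to $a\cdot\diag(1,-n)$, where $n=D/(da^2)\in\Z_p$. The set $U_p(H)$ is a single square class if $p\mid d$ and $p^2\mid D$, and is $\Z_p^\times$ in the remaining cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=H[v]\in U_p(H)$. Since $O_p$ is a product of discrete valuation rings, $v=sv'$ with $s\in O_p$ and $v'$ unimodular. As $a=|s|^2H[v']$, the element $s$ is a unit. So $v$ is the first column of a matrix in $\SL_2(O_p)$, and we may assume that $H=[a,\beta,c]$. The matrix $\mat1t01$ keeps $a$ and replaces $\beta$ by $\beta+a\delta t$. We may therefore move $\beta$ to any point of $\beta+\delta O_p$, after which $D$ determines $c$.

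In case (i), move $\beta$ to $\mu$, which exists by Hensel's lemma. Then $c=0$, and the matrix $\mat10t1$ with $t=-a\delta/(2\mu)$ turns $[a,\mu,0]$ into $[0,\mu,0]=(\mu/\delta)J$.

In case (ii), either $\delta$ is a unit in $O_p$ or $p\mid m(H)$. So we can move $\beta$ to $0$, which gives the diagonal form. The set $U_p(H)$ is stable under multiplication by norms of units, and this settles the case $p\nmid d$. If $p\mid d$, then $U_p(H)$ is a union of square classes, and $|x|^2-n|y|^2$ reduces modulo $p$ to the form $x_0^2-ny_0^2$ over $\F_p$. This represents all of $\F_p^\times$ if $p\nmid n$, and only squares if $p\mid n$.
\end{proof}

Let $S(D)$ be the set of primes $p\mid d$ with $p^2\mid D$. For $p\in S(D)$, let $\epsilon_p(H)=\pm1$ be the Legendre symbol of the elements of $U_p(H)$. To pass from local to global equivalence we use the following classical fact.

\begin{theorem}[{\cite[Chapter 9, Theorem 1.5]{Cassels}}]\label{hasse}
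A nondegenerate indefinite integral quadratic form in at least four variables represents a nonzero integer over $\Z$ whenever it represents that integer over every $\Z_p$.
\end{theorem}

\begin{theorem}\label{class}
Let $D\geq1$. The map $H\mapsto\bigl(m(H),(\epsilon_p(H))_p\bigr)$ is a bijection from the equivalence classes of forms of discriminant $D$ onto
\[
\{m\in\Z/d\Z: m^2\equiv D\}\times\{\pm1\}^{S(D)}.
\]
\end{theorem}

\begin{proof}
If $H$ and $H'$ have the same invariants, then they are equivalent at every $p$ by Lemma \ref{local}. This means that $\det$ represents $1$ on every $\Lambda(H,H')\otimes\Z_p$. By Lemma \ref{lattice} and Theorem \ref{hasse} it represents $1$ on $\Lambda(H,H')$, so $H$ and $H'$ are equivalent.

Conversely, let $m$ and $(\epsilon_p)$ be given. Choose $a>0$ prime to $dD$ with $\leg ap=\epsilon_p$ for $p\in S(D)$. At each prime dividing $a$, the unit $D$ is a norm. The Chinese remainder theorem therefore gives $\beta\in O$ with $\beta\equiv m\pmod\delta$ and $|\beta|^2\equiv D\pmod a$. Then $H=[a,\beta,(|\beta|^2-D)/(da)]$ has integer values and discriminant $D$. A common divisor of its values divides both $a$ and $D$, so $H$ is a form. It has the required invariants.
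\end{proof}

Let $\rho(D)$ be the number of square roots of $D$ modulo $d$. Let $h(D)$ be the number of classes of forms of discriminant $D$, and let $h'(D)$ be the number of these that are fixed by $H\mapsto-H$. This involution multiplies $m(H)$ by $-1$ and $\epsilon_p(H)$ by $\leg{-1}p$. So each of $\rho,h,h'$ is a product over $p\mid d$ of the following local factors.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 &\leg Dp=-1&\leg Dp=1&p\,\|\,D&p^2\mid D\\ \hline
\rho_p&0&2&1&1\\
h_p&0&2&1&2\\
h'_p&0&0&1&1+\leg{-1}p
\end{array}
\end{equation}

\subsection{Areas through quaternion orders}

We use the volume formula for arbitrary orders, in the same form as \cite{Jung} and \cite{Lee}.

\begin{theorem}[{\cite[\S39.1]{Voight}}]\label{volume}
If $R$ is an order of reduced discriminant $N$ in an indefinite quaternion algebra over $\Q$, then
\[
\mathrm{area}(R^1\backslash\HH^2)=\frac\pi3N\prod_{p\mid N}\frac{1-p^{-2}}{1-e_p/p}\cdot\frac1{[\Z_p^\times:\nrd(R_p^\times)]}.
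\]
\end{theorem}

For $p\mid d$, define a function of $D$ modulo $p^2$ by
\[
w_p(D)=\begin{cases}1&\text{if }p\nmid D,\\ 1+\leg{D/d}{p}p^{-1}&\text{if }p\,\|\,D,\\ \frac12(1-p^{-2})&\text{if }p^2\mid D.\end{cases}
\]
In the second line $D/d$ is regarded as a $p$-adic unit.

\begin{theorem}\label{area}
For every form $H$ of discriminant $D$, the area of $F_{P_H}\backslash P_H$ is
\[
V(D)=\frac\pi3D\prod_{p\mid d}w_p(D)\prod_{p\mid D,\ p\nmid d}\left(1+\frac{\chi(p)}p\right).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lattice} we may apply Theorem \ref{volume} to $R=R_H$. Equivalence at $p$ conjugates $R_p$, so we may put $H$ in the normal form of Lemma \ref{local} and solve $g^*H=Hg^\iota$ in $M_2(O_p)$. In case (i) we get $R_p=M_2(\Z_p)$, so $p\nmid N$. In case (ii) we get
\[
R_p=\left\{\begin{pmatrix}x&n\bar y\\ y&\bar x\end{pmatrix}:x,y\in O_p\right\}=O_p\oplus jO_p,\qquad j^2=n,\quad xj=j\bar x.
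\]
The reduced norm is $|x|^2-n|y|^2$, whose Gram determinant is $(dn)^2=(D/a^2)^2$. Hence $N=D$.

Now let $p\mid D$, so that we are in case (ii). Since $\nrd(R_p^\times)=a^{-1}U_p(H)$, the index of this group is $2$ if $p\in S(D)$ and $1$ otherwise. If $p\nmid d$, then $p\mid n$, and the ideal $(p,j)$ is nilpotent modulo $p$ with quotient $O/pO$. Thus $e_p=\chi(p)$. If $p\mid d$, then the ideal $\delta R_p$ is nilpotent modulo $p$ with quotient $\F_p[j]/(j^2-n)$. Thus $e_p=\leg np=\leg{D/d}p$. The formula follows, because $(1-p^{-2})/(1-e/p)=1+e/p$ for $e=\pm1$.
\end{proof}

\subsection{Counting the surfaces by area}

Write $\langle f\rangle$ for the mean of a periodic function $f$, and put
\[
E=\prod_{p\nmid d}\left(1-\frac{1+\chi(p)}{p^2}+\frac1{p^3}\right).
\]

\begin{lemma}\label{count}
Let $f=\prod_{p\mid d}f_p$, where $f_p\geq0$ is a fixed function of period $p^2$. Put $\kappa_p(f)=(1-p^{-2})\langle f_p/w_p\rangle$. Then
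\[
\sum_{V(D)<X}f(D)=\frac\pi2E\prod_{p\mid d}\kappa_p(f)\cdot X+O\left(\frac X{\log\log X}\right).
\]
\end{lemma}

\begin{proof}
Let $z=\frac12\log X$, and obtain $V_z(D)$ from $V(D)$ by omitting the factors $1+\chi(p)/p$ with $p>z$. Both $f(D)$ and $D/V_z(D)$ have period
\[
q=d^2\prod_{p\le z,\ p\nmid d}p\le d^24^z\ll X^{0.7},
\]
by Chebyshev's bound \cite[Theorem 415]{HW}. In each residue class modulo $q$, the inequality $V_z(D)<Y$ defines an interval. Counting the integers in these intervals gives, for all $Y>0$,
\begin{equation}\label{periodic}
\sum_{V_z(D)<Y}f(D)=C_zY+O(q),
\end{equation}
where $C_z$ is the mean of $f(D)D/V_z(D)$. By the Chinese remainder theorem,
\[
C_z=\frac3\pi\prod_{p\mid d}\langle f_p/w_p\rangle\prod_{p\le z,\ p\nmid d}\left(1-\frac1p+\frac1{p+\chi(p)}\right).
\]
For $p\nmid d$ we have
\[
(1-p^{-2})\left(1-\frac1p+\frac1{p+\chi(p)}\right)=1-\frac{1+\chi(p)}{p^2}+\frac1{p^3}.
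\]
Since $\frac3\pi\zeta(2)=\frac\pi2$, it follows that $C_z=\frac\pi2E\prod_{p\mid d}\kappa_p(f)+O(1/z)$.

It remains to compare $V$ with $V_z$. Both are $\gg\varphi(D)\gg\sqrt D$, so if either is less than $X$, then $D\ll X^2$. Such a $D$ has $O(\log X/\log z)$ prime factors exceeding $z$, and each contributes a factor $1+O(1/z)$ to $V(D)/V_z(D)$. Hence $V(D)/V_z(D)=1+O(1/\log\log X)$. So for some $\eta\ll1/\log\log X$,
\[
V_z(D)<(1-\eta)X\ \Longrightarrow\ V(D)<X\ \Longrightarrow\ V_z(D)<(1+\eta)X .
\]
Now apply \eqref{periodic} with $Y=(1\pm\eta)X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{planes} and Theorem \ref{area}, the surfaces correspond bijectively to the classes of forms taken up to sign. Hence
\[
\xi(X)=\frac12\sum_{V(D)<X}\bigl(h(D)+h'(D)\bigr).
\]
Next, $\mathcal C_{m,c}$ is the circle of the form $[1,-m,c]$, which has discriminant $m^2-dc$. So each $D\geq1$ comes from exactly $\rho(D)$ pairs $(m,c)$. The matrix $\sigma_r$ has determinant $r$, and its entries lie in the ideal $(r,\delta)$, whose square is $rO$. It therefore normalizes $\SL_2(O)$ and does not change areas. There are $\tau(d)/2$ values of $r$, so
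\[
\xi_{\mathrm{list}}(X)=\frac{\tau(d)}2\sum_{V(D)<X}\rho(D).
\]

We now compute the constants in Lemma \ref{count}. Let $p\mid d$. The integers $D$ with $\leg Dp=1$ have density $\frac12(1-p^{-1})$. Those with $p\,\|\,D$ and $\leg{D/d}p=e$ have density $\frac12(p^{-1}-p^{-2})$ for each $e=\pm1$, and for them $(1-p^{-2})/w_p=1-e/p$. Those with $p^2\mid D$ have density $p^{-2}$. So if the row of $f_p$ in \eqref{table} is $(0,t_0,t_1,t_2)$, then
\[
\kappa_p(f)=\tfrac12(1-p^{-1})(1-p^{-2})\,t_0+(p^{-1}-p^{-2})\,t_1+2p^{-2}\,t_2 .
\]
The three rows give
\[
\kappa_p(\rho)=1+\frac1{p^3},\qquad
\kappa_p(h)=1+\frac2{p^2}+\frac1{p^3},\qquad
\kappa_p(h')=\frac1p+\frac{1+2\leg{-1}p}{p^2}.
\]
The first yields \eqref{list}, since $\chi(p)=0$ for $p\mid d$. The other two yield \eqref{true}.
\end{proof}

Remark \ref{conv} follows from the same values. Oriented surfaces correspond to classes of forms, so they are counted by $\sum_{V(D)<X}h(D)$. Passing to the full stabilizer halves the area exactly when $H$ is equivalent to $-H$, so the count in that convention is
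\[
\frac12\sum_{V(D)<X}\bigl(h(D)-h'(D)\bigr)+\sum_{V(D)<2X}h'(D)\sim\frac\pi4(A+3B)E\,X.
\]

\begin{thebibliography}{Vul93}

\bibitem[Bat72]{Bat} P.~T. Bateman, \emph{The distribution of values of the Euler function}, Acta Arith. \textbf{21} (1972), 329--345.

\bibitem[Cas78]{Cassels} J.~W.~S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem[HW79]{HW} G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, 5th ed., Oxford University Press, 1979.

\bibitem[JM96]{JM} D.~G. James and C.~Maclachlan, \emph{Fuchsian subgroups of Bianchi groups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1989--2002.

\bibitem[Jun18]{Jung} J.~Jung, \emph{On the growth of the number of totally geodesic surfaces in some hyperbolic $3$-manifolds}, arXiv:1801.00875. A version appeared in J. Number Theory \textbf{202} (2019), 160--175. All our references, including the correction, are to the arXiv text; the journal version was not consulted.

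\bibitem[JR20]{JR} J.~Jung and A.~W. Reid, \emph{Embedding closed totally geodesic surfaces in Bianchi orbifolds}, arXiv:2003.05427.

\bibitem[Lee26]{Lee} A.~Lee, \emph{Maximal Fuchsian subgroups of the $d=2$ Bianchi group}, arXiv:2601.15700.

\bibitem[LZ26]{LZ} D.~Lowry-Duda and N.~Zubrilina, \emph{Bianchi orbifolds containing closed embedded totally geodesic surfaces, with new pseudosquare computations}, arXiv:2612.49253.

\bibitem[MR91]{MR} C.~Maclachlan and A.~W. Reid, \emph{Parametrizing Fuchsian subgroups of the Bianchi groups}, Canad. J. Math. \textbf{43} (1991), 158--181.

\bibitem[SZ17]{SZ} G.~Savin and M.~Zhao, \emph{Binary Hermitian forms and optimal embeddings}, arXiv:1707.09001.

\bibitem[Voi21]{Voight} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\bibitem[Vul93]{Vul} L.~Ya. Vulakh, \emph{Maximal Fuchsian subgroups of extended Bianchi groups}, in: Number theory with an emphasis on the Markoff spectrum, Dekker, 1993, 297--310.

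\end{thebibliography}
\end{document}
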